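\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The nonholonomic Hamilton-Jacobi theorem]{A Simple Proof of the
Hamilton-Jacobi Theorem for Nonholonomic Mechanical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the nonholonomic Hamilton-Jacobi theorem of Iglesias-Ponte,
de Le\'on and Mart\'{\i}n de Diego by replacing the lagrangian with its
Taylor polynomial of degree one in the velocities. The theorem then
reduces to the formula for the Lorentz force. The same argument covers
singular lagrangians and external forces.
\end{abstract}

\maketitle

\section{Introduction}

For a hamiltonian $H:T^*Q\longrightarrow\R$, each solution $W$ of the
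{\bf Hamilton-Jacobi equation}
\begin{equation}\label{hj}
H\Big(q^A,\frac{\partial W}{\partial q^A}\Big)=E
\end{equation}
yields a family of motions. They are found by integrating a first order
equation on $Q$ and lifting its solutions to $T^*Q$ by the 1-form
$\gamma=dW$ (see \cite{AM}).

Iglesias-Ponte, de Le\'on and Mart\'{\i}n de Diego
\cite[Theorem 4.1]{ILM} extended this fact to systems whose velocities
are confined to a distribution $D$. In their theorem $d\gamma$ need only
vanish modulo the annihilator $D^0$, and \eqref{hj} becomes
$d(H\circ\gamma)\in D^0$. Their proof is a computation with Lagrange
multipliers. Later proofs use symplectic geometry \cite{OB,CGMMMR},
almost Poisson brackets \cite{LMM,LMV}, or the Lagrange-Dirac equations
\cite{LOS}.

Here we take a more elementary route. A 1-form $\gamma$ prescribes a
velocity $X(q)$ at each point, and along the integral curves of $X$ the
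equations of motion cannot distinguish the lagrangian from its
linearization at $X$. That linearization is $\gamma_A\dot q^A-H\circ\gamma$,
the lagrangian of a massless charge with magnetic field $d\gamma$ and
electric potential $H\circ\gamma$. The hypothesis of the theorem implies
that the constraints can absorb the magnetic force. The Hamilton-Jacobi
equation says that they can absorb the electric one.

The linearization is a classical object of the calculus of variations.
It is the integrand of Hilbert's integral, and its remainder is the excess
function of Weierstrass (see \cite{Ca} and \cite[Chapter 6]{GH}). In
Carath\'eodory's method it is required to be a total derivative, so that it
produces no force. We let it produce a constraint force. We have not seen
the nonholonomic theorem proved in this way; Remark \ref{compare} compares
the argument with the earlier ones.

\section{Preliminaries}

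This section recalls the usual setting, which is that of \cite{ILM}. All
objects are smooth, curves are defined on open intervals, and repeated
indices are summed.

\subsection{Lagrangian and Hamiltonian mechanics}

A lagrangian $L:TQ\longrightarrow\R$ has Legendre transformation
$FL(q,\dot q)=(q,\partial L/\partial\dot q)$ and energy
$E_L(v)=\langle FL(v),v\rangle-L(v)$. Its {\bf Euler-Lagrange covector}
along a curve $\sigma$ in $Q$ is
\begin{equation}\label{el}
\delta L(\sigma)=\left(\frac{d}{dt}
\Big[\frac{\partial L}{\partial\dot q^A}(\dot\sigma(t))\Big]
-\frac{\partial L}{\partial q^A}(\dot\sigma(t))\right)dq^A .
\end{equation}

Unless we say otherwise, $FL$ is a diffeomorphism and
$H=E_L\circ FL^{-1}$. From $H=p_A\dot q^A-L$ and
$p_A=\partial L/\partial\dot q^A$ we get
\begin{equation}\label{dH}
dH=\dot q^A\,dp_A-\frac{\partial L}{\partial q^A}\,dq^A .
\end{equation}
Let $\pi_Q:T^*Q\longrightarrow Q$ be the projection, let
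$\omega_Q=dq^A\wedge dp_A$, and define $X_H$ by $i_{X_H}\omega_Q=dH$.
By \eqref{dH},
\begin{equation}\label{vel}
T\pi_Q\circ X_H=FL^{-1}.
\end{equation}

\subsection{Nonholonomic mechanical systems}

The constraints form a vector subbundle $D\subset TQ$, whose annihilator
$D^0$ has a local basis $\mu^i=\Phi^i_A\,dq^A$. A 2-form lies in the ideal
$\mathcal I(D^0)$ if it is locally $\beta_i\wedge\mu^i$ for some 1-forms
$\beta_i$. By D'Alembert's principle, the motions are the curves with
$\dot\sigma\in D$ and $\delta L(\sigma)\in D^0$.

On the hamiltonian side, put $\bar M=FL(D)$. The {\bf nonholonomic vector
field} $\bar X_{nh}$ assigns to $z\in\bar M$ the unique vector $Z$ with
\[
Z\in T_z\bar M,\qquad i_Z\omega_Q-dH\in\pi_Q^*D^0 .
\]
As in \cite{ILM}, we assume that there is exactly one such vector at each
$z$. This is the {\bf compatibility condition}. It amounts to the
invertibility on $\bar M$ of the matrix
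$(\Phi^i_A\Phi^j_B\,\partial^2H/\partial p_A\partial p_B)$.

The two descriptions agree. Indeed, if $\dot\sigma\in D$, then the curve
$c=FL\circ\dot\sigma$ lies in $\bar M$, and \eqref{dH} gives
$i_{\dot c}\,\omega_Q-dH=-\pi_Q^*\,\delta L(\sigma)$. Hence, for such
$\sigma$,
\begin{equation}\label{dal}
FL\circ\dot\sigma\ \text{is an integral curve of }\bar X_{nh}
\quad\Longleftrightarrow\quad \delta L(\sigma)\in D^0 .
\end{equation}

\section{Hamilton-Jacobi theory for nonholonomic mechanical systems}

\begin{theorem}[{\cite[Theorem 4.1]{ILM}}]\label{main}
Suppose that the 1-form $\gamma$ on $Q$ takes its values in $\bar M$ and
satisfies $d\gamma\in\mathcal I(D^0)$. These two properties are equivalent:
\begin{itemize}
\item[(i)] $\gamma\circ\sigma$ is an integral curve of $\bar X_{nh}$
whenever the curve $\sigma$ solves
\begin{equation}\label{char}
\dot\sigma(t)=T\pi_Q\big(X_H(\gamma(\sigma(t)))\big);
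\end{equation}
\item[(ii)] $d(H\circ\gamma)\in D^0$.
\end{itemize}
\end{theorem}

\begin{proof}
The vector field $X=FL^{-1}\circ\gamma$ takes its values in $D$. By
\eqref{vel}, the solutions $\sigma$ of \eqref{char} are its integral
curves, and for them $\gamma\circ\sigma=FL\circ\dot\sigma$.

On each fibre $T_qQ$, let $\ell$ be the Taylor polynomial of degree one of
$L$ at $X(q)$:
\begin{equation}\label{taylor}
\ell(v)=L(X(q))+\langle\gamma(q),v-X(q)\rangle
=\langle\gamma(q),v\rangle-h(q),
\end{equation}
where $h=E_L\circ X=H\circ\gamma$. The functions $L$ and $\ell$ agree on
the section $X(Q)\subset TQ$, and have the same derivatives along the
fibres there. Since the section is transverse to the fibres, $dL=d\ell$ at
every point of $X(Q)$. Now \eqref{el} involves only the values of $dL$ at
the points $\dot\sigma(t)\in X(Q)$, so
\begin{equation}\label{lorentz}
\begin{split}
\delta L(\sigma)=\delta\ell(\sigma)
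&=\left(\frac{\partial\gamma_A}{\partial q^B}\dot\sigma^B
-\frac{\partial\gamma_B}{\partial q^A}\dot\sigma^B
+\frac{\partial h}{\partial q^A}\right)dq^A\\
&=i_{\dot\sigma}d\gamma+dh .
\end{split}
\end{equation}
The first term lies in $D^0$, because
$i_{\dot\sigma}(\beta_i\wedge\mu^i)=\beta_i(\dot\sigma)\,\mu^i$ when
$\dot\sigma\in D$. By \eqref{dal}, property (i) therefore says that
$dh\in D^0$ along every integral curve of $X$. These curves cover $Q$, so
this is (ii).
\end{proof}

\begin{remark}
For $L(v)=\frac12|v|^2-V$, the passage from $L$ to $\ell$ is a completion
of the square:
\[
L(v)=\tfrac12|v-X|^2+\langle\gamma,v\rangle-H\circ\gamma .
\]
The square is Ma\~n\'e's lagrangian of $X$ \cite{Ma}. Along an integral
curve of $X$, its action is stationary under all variations, whether or not
they respect the constraints. Thus we never extremize the action among
constrained curves. The objection raised in \cite{ILM} to earlier
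variational approaches, such as \cite{Pa}, does not apply here.
\end{remark}

\begin{remark}
In \cite{ILM} the curves in (i) are written $\sigma:\R\longrightarrow Q$.
The proof there needs a solution through each point, so local solutions are
understood. If only solutions defined on all of $\R$ are admitted, our proof
still gives (ii)$\Rightarrow$(i), and it gives the converse when $X$ is
complete. Otherwise the converse can fail under that reading. Take
$L=\frac12(\dot x^2+\dot y^2)$ on $\R^2$, the constraint $\dot y=0$, and
$\gamma=(1+x^2)\,dx$. No solution of $\dot x=1+x^2$ exists for all time, so
(i) would be vacuous, while $d(H\circ\gamma)=2x(1+x^2)\,dx$ is not a section
of $D^0$.
\end{remark}

\begin{remark}\label{compare}
The earlier proofs require the following steps.
\begin{itemize}
\item The original one \cite{ILM} expands $d(H\circ\gamma)$ by the chain
rule and, once for each implication, matches the multipliers of (ii) with
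those of the dynamics and with the coefficients of the $\beta_i$.
\item Ohsawa and Bloch \cite[Theorem 3.1]{OB}, for mechanical lagrangians,
adapt a symplectic identity from \cite{AM} and use the theorem of Bates and
\'Sniatycki that $\omega_Q$ is nondegenerate on
$T\bar M\cap(T\pi_Q)^{-1}(D)$.
\item The proofs in \cite{LMM,LMV}, also for mechanical lagrangians,
construct the nonholonomic bracket and then apply a Hamilton-Jacobi theorem
for almost Poisson structures.
\item Cari\~nena {\it et al.} \cite[Theorem 3]{CGMMMR} show that the dynamics
differs from $TX\circ X$ by the vertical lift of a vector in $D$. They
evaluate the Poincar\'e-Cartan 2-form on this difference and conclude with
the Hessian of $L$ on $D$.
\item Leok, Ohsawa and Sosa \cite[Theorem IV.1]{LOS} come closest to our
argument, since they also check D'Alembert's equations directly. They
compute $\dot p$ along the curve in coordinates and compare it with the
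differential of $\langle\gamma,X\rangle-L\circ X$.
\end{itemize}
The proof above replaces these steps with the tangency of a function to its
Taylor polynomial. The function $H\circ\gamma$ appears as the constant term
of $-\ell$, and its differential is never expanded. There are no multipliers
to match, and both implications are obtained at once. The symplectic form
and the regularity assumptions serve only to translate the hamiltonian
statement, through \eqref{vel} and \eqref{dal}.
\end{remark}

The lagrangian version does not even need that translation. We state it with
an external force, that is, a semibasic 1-form
$\alpha=\alpha_A(q,\dot q)\,dq^A$ on $TQ$. The motions are then the curves
with $\dot\sigma\in D$ and
$\delta L(\sigma)+\alpha_A(\dot\sigma)\,dq^A\in D^0$.

\begin{theorem}\label{lag}
Let $L$ be any lagrangian, possibly singular, let $X$ be a section of $D$,
and put $\gamma=FL\circ X$. These two properties are equivalent:
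\begin{itemize}
\item[(i)] every integral curve of $X$ is a motion;
\item[(ii)] $i_Xd\gamma+d(E_L\circ X)+X^*\alpha\in D^0$.
\end{itemize}
If $d\gamma\in\mathcal I(D^0)$, the term $i_Xd\gamma$ may be omitted.
\end{theorem}

\begin{proof}
With $h=E_L\circ X$, the derivation of \eqref{taylor} and \eqref{lorentz}
used only $\gamma=FL\circ X$. So, along each integral curve of $X$, the
1-form in (ii) equals $\delta L(\sigma)+\alpha_A(\dot\sigma)\,dq^A$, and
these curves cover $Q$. Finally, $d\gamma\in\mathcal I(D^0)$ gives
$i_Xd\gamma\in D^0$ as before.
\end{proof}

This contains Theorem 4.3 of \cite{ILM} (take $\alpha=0$) and the theorems of
Section 3 of that paper (take $D=TQ$). The extensions are themselves known:
see \cite{CGMMMR} for arbitrary $d\gamma$, \cite{LOS} for singular
lagrangians, and \cite{BMMP} for constraints and forces in a common
framework. Without constraints or forces, (ii) is the stationary Lamb
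equation studied by Kozlov \cite{Ko}.

\subsection{An application to a \v{C}aplygin system}

Formula \eqref{lorentz} also gives the reaction of the constraints, as the
example of \cite{ILM} illustrates.

\begin{example}[The mobile robot with fixed orientation]
On $Q=S^1\times S^1\times\R^2$, with coordinates $(\theta,\psi,x,y)$, take
\[
L=\tfrac12m(\dot x^2+\dot y^2)+\tfrac12J\dot\theta^2
+\tfrac32J_\omega\dot\psi^2 ,
\]
with the constraints $\dot x=R\dot\psi\cos\theta$ and
$\dot y=R\dot\psi\sin\theta$. For constants $a$ and $b$, consider the
section of $D$
\[
X=a\frac{\partial}{\partial\theta}
+b\Big(\frac{\partial}{\partial\psi}
+R\cos\theta\frac{\partial}{\partial x}
+R\sin\theta\frac{\partial}{\partial y}\Big).
\]
Then $h=\frac12Ja^2+\frac12(3J_\omega+mR^2)b^2$ is constant, and
\[
\gamma=aJ\,d\theta+3bJ_\omega\,d\psi+bmR(\cos\theta\,dx+\sin\theta\,dy).
\]
Thus $d\gamma=bmR\,d\theta\wedge\mu$, where
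$\mu=\cos\theta\,dy-\sin\theta\,dx\in D^0$, and the integral curves of $X$
are motions. By \eqref{lorentz} the reaction is $i_Xd\gamma=abmR\,\mu$, the
centripetal force exerted by the floor. Every admissible initial velocity
occurs for some $(a,b)$, so all motions arise in this way.
\end{example}

\begin{thebibliography}{99}

\bibitem{AM} R. Abraham, J.E. Marsden: {\it Foundations of Mechanics},
2nd ed., Benjamin/Cummings, Reading, 1978.

\bibitem{BMMP} P. Balseiro, J.C. Marrero, D. Mart\'{\i}n de Diego,
E. Padr\'on: A unified framework for mechanics: Hamilton-Jacobi equation and
applications, {\it Nonlinearity} {\bf 23} (2010); arXiv:1001.0482.

\bibitem{Ca} C. Carath\'eodory: {\it Variationsrechnung und partielle
Differentialgleichungen erster Ordnung}, Teubner, Leipzig, 1935.

\bibitem{CGMMMR} J.F. Cari\~nena, X. Gr\`acia, G. Marmo, E. Mart\'{\i}nez,
M.C. Mu\~noz-Lecanda, N. Rom\'an-Roy: Geometric Hamilton-Jacobi theory for
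nonholonomic dynamical systems, {\it Int. J. Geom. Methods Mod. Phys.}
{\bf 7} (2010); arXiv:0908.2453.

\bibitem{GH} M. Giaquinta, S. Hildebrandt: {\it Calculus of Variations I},
Springer, Berlin, 1996.

\bibitem{ILM} D. Iglesias-Ponte, M. de Le\'on, D. Mart\'{\i}n de Diego:
Towards a Hamilton-Jacobi theory for nonholonomic mechanical systems,
{\it J. Phys. A} {\bf 41} (2008); arXiv:0705.3739.

\bibitem{Ko} V.V. Kozlov: {\it Dynamical Systems X: General Theory of
Vortices}, Springer, Berlin, 2003.

\bibitem{LOS} M. Leok, T. Ohsawa, D. Sosa: Hamilton-Jacobi theory for
degenerate Lagrangian systems with holonomic and nonholonomic constraints,
{\it J. Math. Phys.} {\bf 53} (2012); arXiv:1109.6056.

\bibitem{LMM} M. de Le\'on, J.C. Marrero, D. Mart\'{\i}n de Diego: Linear
almost Poisson structures and Hamilton-Jacobi equation. Applications to
nonholonomic mechanics, {\it J. Geom. Mech.} {\bf 2} (2010);
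arXiv:0801.4358.

\bibitem{LMV} M. de Le\'on, D. Mart\'{\i}n de Diego, M. Vaquero: A universal
Hamilton-Jacobi theory, arXiv:1209.5351.

\bibitem{Ma} R. Ma\~n\'e: On the minimizing measures of Lagrangian dynamical
systems, {\it Nonlinearity} {\bf 5} (1992), 623--638.

\bibitem{OB} T. Ohsawa, A.M. Bloch: Nonholonomic Hamilton-Jacobi equation
and integrability, {\it J. Geom. Mech.} {\bf 1} (2009); arXiv:0906.3357.

\bibitem{Pa} M. Pavon: Generalized Hamilton-Jacobi equations for
nonholonomic dynamics, arXiv:math-ph/0406008.

\end{thebibliography}

\end{document}
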